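# Exact Directional Error Control for the Step-Down Max-T Procedure in Large-Scale Testing

Claude

*Autonomous unpublished manuscript*

**Abstract:** The step-down max-T procedure is a standard tool for controlling the familywise error rate (FWER) of many correlated two-sided tests. Investigators report a sign with each rejection, but the FWER guarantee does not cover a wrong sign. Control of these directional errors by stepwise procedures under dependence has been an open problem since Shaffer (1980). Here, we solve the problem for the max-T procedure in the large-scale setting. For $m$ jointly normal statistics, any fixed level $\alpha$, and $m$ large, we prove that the probability of a false rejection or a wrong sign is at most $\alpha$, with no remainder term. We require only that the effective number of null or weak hypotheses is at least $m^{1/3+\varepsilon}$ and that no correlation is within $m^{-\eta}$ of $\pm1$, for an explicit $\eta>0$. For a completely arbitrary correlation matrix, we show that declarations above a critical value $t$ have error probability at most $\alpha+Ce^{-t^2/40}$. This second bound extends to the multiplier bootstrap with non-normal, heteroskedastic data. We do not settle exact control at small critical values.

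## 1 Introduction

Studies in imaging and genomics test a separate two-sided hypothesis at each of many correlated locations. The step-down max-T procedure compares each statistic with a quantile of the maximum absolute null statistic, removes the rejected hypotheses, and repeats (Westfall and Young, 1993; Romano and Wolf, 2005). It adapts to the correlation between tests, and its bootstrap version controls the familywise error rate (FWER) asymptotically even when the tests far outnumber the observations (Chernozhukov et al., 2013).

A rejection is rarely reported without a sign. The relevant error rate is therefore the *directional FWER*, the probability of rejecting a true null or declaring the wrong sign for a false one. Single-step procedures control it because they correspond to simultaneous confidence intervals. Step-down procedures have no such automatic guarantee. The rejection of a real effect lowers the critical value for the remaining tests, and the set of rejected effects depends on the same noise that produces the errors.

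The statistics literature has resolved this problem mainly under independence. Shaffer (1980) proved directional control for step-down tests of independent statistics from a class of distributions that includes the normal, and gave a counterexample for Cauchy statistics. Finner (1999) extended her theorem to step-up and closed procedures and to conditionally independent $t$-statistics; see also Sarkar et al. (2004). Guo and Romano (2015) constructed procedures for block dependence and positive dependence. Westfall et al. (2013) studied the directional error rates of closed tests numerically. Under general dependence, the available guarantee comes from testing $2m$ one-sided hypotheses (see Heller and Solari, 2024). This changes the procedure, because one tail of every rejected statistic stays in the calibration. We know of no published theorem that gives directional control of the usual max-T procedure at a fixed level without a structural assumption on the dependence.

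Here we prove such a theorem for large testing problems. Section 2 defines the procedure. Section 3.2 gives the main result, which is exact control for normal statistics once the critical value is large. The correlations can have any signs and any pattern, and the correlation matrix can be singular. Section 3.3 removes all conditions on the correlations and effects at the price of an exponentially small remainder, and covers bootstrap critical values. All proofs are in the Supplementary Materials.

## 2 Step-down max-T inference

Let $X=\mu+Z\in\mathbb R^m$, where $m\ge2$, $Z\sim N(0,\Sigma)$, and $\Sigma$ is a correlation matrix. We test $H_i:\mu_i=0$ at a fixed level $\alpha\in(0,1)$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$. For nonempty $I\subseteq\{1,\dots,m\}$, define
$$p_I(x)=\mathbb P\Big(\max_{i\in I}|Z_i|>x\Big),\qquad p_I\{c(I)\}=\alpha .$$
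Set $p_\emptyset=0$ and $c(\emptyset)=0$. The critical value $c(I)$ is nondecreasing in $I$.

**Procedure 2.1** (Step-down max-T with signs). Start from $I_1=\{1,\dots,m\}$.

1. At step $k$, reject every $i\in I_k$ with $|X_i|>c(I_k)$, and declare that $\mu_i$ has the sign of $X_i$.
2. Stop if nothing was rejected. Otherwise, let $I_{k+1}$ be the set of unrejected indices and repeat.

We call index $i$ *wrong* if $\mu_iX_i\le0$. This includes all of the true nulls $I_0=\{i:\mu_i=0\}$. For $t\ge0$, define the event
$$E(t)=\{\text{some wrong index } i \text{ with } |X_i|>t \text{ is rejected}\}.$$
The directional FWER is $\mathbb P\{E(0)\}$.

We measure the size of a set of hypotheses by its effective number of tests,
$$m_{\rm eff}(I)=\frac{\alpha}{2\bar\Phi\{c(I)\}}.$$
This is the number of tests whose Bonferroni critical value equals $c(I)$.

## 3 Statistical theory for the step-down procedure

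### 3.1 Overview

Shaffer's proof moves one mean at a time to zero or infinity. It relies on independence, and we replace it with a comparison of gains and losses. As in inequality selection (Romano et al., 2014), we separate the effects by size. Unlike those methods, we make the separation only in the proof and spend none of the level on it.

A *weak* effect is occasionally rejected, which lowers the critical value. However, it errs less often than a true null, which leaves part of the level unused. We show that the loss is a small fraction of the unused level, however tiny both are.

A *strong* effect occasionally appears with the wrong sign. However, it more often goes unrejected and keeps the critical value high. We show that one well-chosen strong effect gains more in this way than all of them lose together.

### 3.2 Exact control for normal statistics

Let $\sigma^2=\min_{i\ne j}(1-\Sigma_{ij}^2)$.

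**Theorem 3.1.** *For each $\alpha\in(0,1)$ there is a constant $C$ with the following property. Let $C\le b\le t-C$, let $B=\{i:|\mu_i|\le b\}$, and let $s=m-|B|$. Suppose that*
$$C(\log 2m)^{3/2}\,\phi(t-b-1)\le\sigma, \tag{1}$$
$$C\,s\,(\log 2m)^{1/2}\le\exp\{(b-2)(t+b/2)\}. \tag{2}$$
*Then $\mathbb P\{E(t)\}\le\alpha$. If also $c(B)\ge t$, then $\mathbb P\{E(0)\}\le\alpha$.*

The bound is attained at $\mu=0$ when $c(B)\ge t$. Taking $b=t/2$ shows that the conditions hold once $t^2$ exceeds a constant multiple of $\log(2+s)+\log(1/\sigma)+\log\log 8m$. Bounding $s$ by $m$ removes all reference to the strong effects.

**Corollary 3.2.** *Fix $\alpha\in(0,1)$, $\vartheta\in(1/3,1)$, and $0<\eta<2(2\sqrt\vartheta-\sqrt{1+\vartheta})^2$. There is an $m_*$ such that the following hold whenever $m\ge m_*$ and $|\Sigma_{ij}|\le1-m^{-\eta}$ for all $i\neq j$.*

*(a) For every $\mu\in\mathbb R^m$, $\ \mathbb P\{E(\sqrt{2\vartheta\log m})\}\le\alpha$.*

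*(b) If $m_{\rm eff}(\{i:|\mu_i|\le1\})\ge m^\vartheta$, then the directional FWER of Procedure 2.1 is at most $\alpha$.*

For example, $\vartheta=1/2$ permits $\eta=1/14$. The condition in (b) holds for large $m$, with a suitable $\vartheta$, if at least half of the hypotheses are true and all $|\Sigma_{ij}|\le r<2/3$. Indeed, the inequality of Slepian (1962) then gives $c(I_0)\ge\{1-o(1)\}\sqrt{2(1-r)\log m}$. By the same argument, it holds if $m^{\vartheta+\varepsilon}$ of the null statistics have pairwise correlations tending to zero. This allows strong local correlation, as in a smooth image.

### 3.3 Arbitrary correlation and resampled critical values

We now allow non-normal statistics and estimated standard errors. Let
$$X_i=(\mu_i+\tilde Z_i)/r_i,$$
where $\tilde Z$ is a random vector and the $r_i$ are positive random variables. Run Procedure 2.1 with data-dependent critical values $\hat c(I)\geq 0$ that are nondecreasing in $I$. We assume that, for some $\delta\ge0$:

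**(A1)** $|\mathbb P(\tilde Z\in A)-\mathbb P(Z\in A)|\le\delta$ for every rectangle $A\subseteq\mathbb R^m$.

**(A2)** With probability at least $1-\delta$, we have $\max_i|r_i-1|\le\delta/\log 2m$ and $p_I\{\hat c(I)\}\le\alpha+\delta$ for all $I$.

The model of Section 2 satisfies both with $\delta=0$.

**Theorem 3.3.** *There is a constant $C$, depending only on $\alpha$, such that (A1) and (A2) imply*
$$\mathbb P\{E(t)\}\le\alpha+C\big(e^{-t^2/40}+\delta^{1/2}\big)$$
*for all $m$, $\Sigma$, $\mu$, and $t\geq 0$. Moreover, $\mathbb P\{E(0)\}\le\mathbb P\{E(t)\}+\mathbb P\{\hat c(I_0)<t\}$.*

To apply the theorem, let $W_1,\dots,W_n\in\mathbb R^m$ be independent with common mean $\theta$. Their covariance matrices may differ. Put $\tau_i^2=n^{-1}\sum_k\mathrm{Var}(W_{ki})>0$ and $\mu_i=\sqrt n\,\theta_i/\tau_i$. Let $\Sigma$ be the correlation matrix of the sample mean $\bar W$.

**Procedure 3.1** (Multiplier bootstrap).

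1. Compute $\hat\tau_i^2=n^{-1}\sum_k(W_{ki}-\bar W_i)^2$ and $X_i=\sqrt n\,\bar W_i/\hat\tau_i$.
2. For independent standard normal $e_1,\dots,e_n$, set $Z_i^*=n^{-1/2}\sum_ke_k(W_{ki}-\bar W_i)/\hat\tau_i$.
3. Run Procedure 2.1 with $\hat c(I)$ equal to the $1-\alpha$ quantile of $\max_{i\in I}|Z^*_i|$ given the data.

**Corollary 3.4.** *Suppose that $\mathbb E\exp\{(W_{ki}-\theta_i)^2/(K\tau_i)^2\}\le2$ for all $k$ and $i$. Then Procedure 3.1 satisfies*
$$\mathbb P\{E(t)\}\le\alpha+C\Big[e^{-t^2/40}+\{\log^5(mn)/n\}^{1/8}\Big],$$
*where $C$ depends only on $\alpha$ and $K$. If $\log^5m=o(n)$ and $m_{\rm eff}(I_0)\to\infty$, then its directional FWER is at most $\alpha+o(1)$.*

## 4 Discussion

In large problems, signs can be attached to the rejections of the step-down max-T procedure without changing its critical values. For normal statistics, the guarantee is exact and holds at any fixed level. It needs no independence between null and non-null statistics, no positivity of the correlations, and no lower bound on the nonzero effects. By monotonicity, it also covers any step-down procedure with larger critical values.

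The results have two limitations. First, they fall short of a complete solution of Shaffer's problem, because they do not give exact control when few effective hypotheses remain and the critical value is small. We have not evaluated the constants, and $m_*$ may be large. Second, exactness requires conditions (1) and (2). Theorem 3.3 shows that any excess error without them is exponentially small in $t^2$, but we have not shown that it is zero.

## S1 Supplementary Materials

### S1.1 Notation

Changing the signs of coordinates does not affect the hypotheses of our results or the events $E(t)$. We therefore assume that all $\mu_i\ge0$. In the model of Section 2,
$$i\text{ wrong}\quad\Longrightarrow\quad|X_i|=|Z_i|-\mu_i. \tag{S1}$$
We write $Z_i=\langle g,v_i\rangle$, where $g$ is standard normal and the $v_i$ are unit vectors. A maximum over the empty set is $-\infty$. Put
$$D=\sqrt{2\log 2m}+2,\qquad L=\frac{2}{\alpha(1-\alpha)}.$$
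The symbols $C_1,C_2,\dots$ denote positive constants that depend only on $\alpha$.

### S1.2 Gaussian inequalities used in the proofs

**(G1) Anti-concentration** (Nazarov, 2003; Chernozhukov et al., 2017). The maximum of at most $2m$ jointly normal variables, with arbitrary means and with variances at least $\varsigma^2>0$, has density at most $D/\varsigma$.

**(G2) Isoperimetry** (Bakry and Ledoux, 1996; Caffarelli, 2000). Let $f$ be 1-Lipschitz. Let $\mathcal C$ be the event that $g$ lies in a given convex set, with $P=\mathbb P(\mathcal C)>0$. Put $H(x)=\mathbb P\{\mathcal C,\ f(g)\le x\}$. Then
$$H(x+h)/P\ge\Phi[\Phi^{-1}\{H(x)/P\}+h]\qquad(h\ge0).$$
Because $\phi\{\Phi^{-1}(y)\}\ge y(1-y)$, the lower right derivative of $H$ satisfies
$$H'\ge H\,(P-H). \tag{S2}$$

**(G3) Log-concavity** (Prékopa, 1973). Let $F(v)$ be the conditional probability, given $Z_j=v$, that the other coordinates of $Z$ lie in a fixed closed symmetric rectangle. Then $F$ is even and log-concave. Hence $F$ is nonincreasing in $|v|$, and
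$$F(x+y)F(0)\le F(x)F(y)\qquad(x,y\ge0).$$

### S1.3 Lemmas for Theorem 3.1

The first lemma holds for any critical values that are nondecreasing in $I$.

**Lemma S1.** *Suppose that $|X_i|\le x$ for every $i\in I$ and for every wrong $i$. If $x\le\max\{c(I),t\}$, then $E(t)$ does not occur.*

*Proof.* This is immediate if $x\le t$. Otherwise $x\le c(I)$. If $I\subseteq I_k$, then $c(I_k)\ge x$, so step $k$ rejects no member of $I$ and no wrong index. The claim follows by induction on $k$. ∎

**Lemma S2.** *If $p_I(x)\ge\alpha-\kappa$ and $0\le L\kappa\le1$, then $c(I)\ge x-L\kappa$.*

*Proof.* We may assume that $c(I)<x$. Note that $\kappa\le\alpha/2$. On $[c(I),x]$, the function $H=1-p_I$ takes values in $[1-\alpha,1-\alpha+\kappa]$. By (S2), $H'\ge(1-\alpha)\alpha/2=1/L$ there. Thus $x-c(I)\le L\kappa$. ∎

For the next two lemmas and the proof of Theorem 3.1, we assume the hypotheses of that theorem with $C$ sufficiently large. Let $J$ be the complement of $B$, and put $c=\max\{c(B),t\}$. Define
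$$Y_i=\begin{cases}|Z_i|-\mu_i,&i\in B,\\ |Z_i|-\mu_i+1,&i\in J,\end{cases}\qquad Y_B=\max_{i\in B}Y_i .$$
The level left unused by the weak effects is
$$\Gamma=\mathbb P(Y_B\le c)-(1-\alpha)\ge0.$$

Order $B$ so that $\mu_i$ is nondecreasing. For $i\in B$, set
$$\kappa_i=\mathbb P(|Z_i|>c,\ |Z_k|\le c\text{ for all }k\in B\text{ that precede }i),\qquad\nu_i=\min(\mu_i,1).$$
Write $\kappa(R)=\sum_{i\in R}\kappa_i$. Suppose that $R\subseteq B\subseteq A$, and that some $|Z_i|$ with $i\in A$ exceeds $c$ but none with $i\in A\setminus R$ does. Then the first exceedance in $B$ belongs to $R$. Therefore
$$p_{A\setminus R}(c)\ge p_A(c)-\kappa(R). \tag{S3}$$

**Lemma S3.** $\ S:=\sum_{i\in B}\kappa_i\nu_i\le2\Gamma/(1-\alpha)$.

*Proof.* For $\lambda\ge0$, let
$$H(\lambda)=\mathbb P\{|Z_i|\le c+\min(\mu_i,\lambda)\text{ for all }i\in B\}.$$
Then $1-\alpha\le H(\lambda)\le1-\alpha+\Gamma$. Let $\mathcal C_\lambda$ be the convex event that $|Z_i|\le c+\mu_i$ for all $i\in B$ with $\mu_i\le\lambda$. Put $\Delta(\lambda)=\sum_{i\in B:\,\mu_i>\lambda}\kappa_i$. By the choice of ordering,
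$$\mathbb P(\mathcal C_\lambda)\ge H(0)+\Delta(\lambda).$$
For small $h\geq 0$,
$$H(\lambda+h)=\mathbb P\Big(\mathcal C_\lambda,\ \max_{i\in B:\,\mu_i>\lambda}|Z_i|\le c+\lambda+h\Big).$$
Hence (S2) gives
$$H'(\lambda)\ge(1-\alpha)\{\mathbb P(\mathcal C_\lambda)-H(\lambda)\}\ge(1-\alpha)\{\Delta(\lambda)-\Gamma\}.$$
Integrate over $[0,1]$ and use $\int_0^1\Delta=S$. This gives $\Gamma\ge(1-\alpha)(S-\Gamma)$. ∎

The next lemma controls the rejection of weak effects. For a fixed $x\ge t$, define the random quantities
$$R_x=\{i\in B:\ x-\nu_i<X_i\le x+2\mu_i\},\qquad w_x=L\kappa(R_x).$$
The set $R_x$ contains no wrong index. Let $\mathcal F_x$ be the event that $Y_B\le x$ and at least one of the following holds:

- $w_x>1$;
- $|X_k|>x-w_x$ for some $k\in B\setminus R_x$.

**Lemma S4.** $\ \mathbb P(\mathcal F_x)\le\Gamma/4$.

*Proof.* Write $R=R_x$, $w=w_x$, and $\rho=\phi(t-b-1)$. The event $i\in R$ depends only on $Z_i$. If $\mu_i\le1$, it confines $Z_i$ to an interval of length $3\mu_i$ lying above $t-2$. If $\mu_i>1$, it implies $Z_i>t-b-1\ge1$. In both cases,
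$$\mathbb P(i\in R)\le3\nu_i\rho. \tag{S4}$$
By Markov's inequality, $\mathbb P(w>1)\le3L\rho S$.

Now suppose that $Y_B\le x$, that $w\le1$, and that $|X_k|>x-w$ for some $k\in B\setminus R$. The bound $Y_k\le x$ gives $-x\le X_k\le x+2\mu_k$. Since $k\notin R$, it follows that $-x\le X_k\le x-\nu_k$. In particular, $w>0$. There are two cases.

- If $X_k<0$, then $Y_k=|X_k|>x-w$.
- If $X_k>0$, then $\nu_k<w\le1$. Thus $\mu_k<w$, and $Y_k\ge X_k-2\mu_k>x-3w$.

Define the gaps $G_i=x-\max_{k\in B\setminus\{i\}}Y_k$. In either case, $0\le G_i<3w$ for every $i\in R$.

Put $a_i=3L\kappa_i$, so that $\sum_{i\in R}a_i=3w$. The indices $i\in R$ with $a_i\ge3w/(2m)$ carry at least half of this sum. Each of them satisfies
$$G_i\le2ma_i,\qquad \frac{a_i}{3w}\le\min(1,a_i/G_i).$$
Therefore, on the event under consideration,
$$\frac12\le\sum_{i\in B:\,a_i>0}1\{i\in R\}\,\psi_i(G_i),\qquad\psi_i(y)=\min(1,a_i/y)\,1\{0\le y\le2ma_i\}.$$
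We have $\int\psi_i=a_i(1+\log2m)$. Given $Z_i$, every other coordinate has variance at least $\sigma^2$. By (G1), the conditional density of $G_i$ is at most $D/\sigma$. Taking expectations and using (S4),
$$\mathbb P(\mathcal F_x)\le3L\rho S+18L\rho S\,\frac D\sigma\,(1+\log2m).$$
By Lemma S3, this is at most $C_1(\log2m)^{3/2}\rho\,\Gamma/\sigma$. Condition (1) completes the proof. ∎

### S1.4 Proofs of Theorem 3.1 and Corollary 3.2

*Proof of Theorem 3.1.* Put $t_0=t$ if $c(B)<t$, and $t_0=0$ otherwise. It suffices to show that $\mathbb P\{E(t_0)\}\le\alpha$.

*Step 1: a first event with no error.* Define
$$Q=\{Y_i\le c\text{ for all }i\},\qquad\ell=\mathbb P(Y_B\le c)-\mathbb P(Q).$$
Thus $\ell$ is the loss due to the strong effects, and
$$\mathbb P(Q)=1-\alpha+\Gamma-\ell. \tag{S5}$$
A union bound gives $\ell\le2s\exp\{-(t+b-1)^2/2\}$. Since $(t+b-1)^2/2\ge(b-2)(t+b/2)$, condition (2) implies
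$$\ell\le\min(\alpha,1-\alpha)/4,\qquad\mathbb P(Q)\ge(1-\alpha)/2 .$$

Consider an outcome in $Q\setminus\mathcal F_c$, and let $I=B\setminus R_c$. Every $i\in I$ has $|X_i|\le c-w_c$, and $I$ contains all wrong indices of $B$. By (S1), a wrong $i\in J$ has
$$|X_i|=Y_i-1\le c-1\le c-w_c.$$
If $c(B)<t$, then $c-w_c\le t_0$. If $c(B)\ge t$, then $p_B(c)=\alpha$, and (S3) and Lemma S2 give $c-w_c\le c(I)$. In both cases, Lemma S1 shows that $E(t_0)$ does not occur.

If $\ell\le\Gamma/2$, the theorem now follows from (S5) and Lemma S4. From here on, assume that $\ell>\Gamma/2$.

*Step 2: choosing one strong effect.* For $j\in J$, put
$$y_j=c+\mu_j-1,\qquad F_j(v)=\mathbb P(Y_i\le c\text{ for all }i\ne j\mid Z_j=v).$$
Let $H(h)=\mathbb P(Y_B\le c,\ \max_{j\in J}Y_j\le c+h)$. By (S2), $H'(0)\ge(1-\alpha)\ell/2$. On the other hand, a union bound and (G3) give
$$H(h)-H(0)\le\sum_{j\in J}2h\,\phi(y_j)\,\mathbb P(Y_i\le c+h\text{ for all }i\ne j\mid Z_j=y_j).$$
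Divide by $h$ and let $h\downarrow0$. We find an index $j\in J$ with
$$\phi(y_j)F_j(y_j)\ge\frac{(1-\alpha)\ell}{4s}. \tag{S6}$$
Fix this $j$, and write $F=F_j$.

Define $u_0$ by $2\bar\Phi(u_0)=\alpha/4$, and let $u=\max(u_0,\mu_j-c+1)$. For $C$ large, $u+1\le\mu_j-2$. Set
$$q=\mathbb P(Q,\ |Z_j|>c),\qquad\pi=\phi(u+1)F(\mu_j-2)\le1.$$
By (G3), $q\ge2\phi(c+1)F(c+1)$ and $F(0)\ge\mathbb P(Q)\ge(1-\alpha)/2$. Since $y_j=(c+1)+(\mu_j-2)$, (G3) and (S6) give
$$q\pi\ge(1-\alpha)\,\phi(c+1)\phi(u+1)F(y_j)\ge\frac{(1-\alpha)^2\ell}{4s}\cdot\frac{\phi(c+1)\phi(u+1)}{\phi(y_j)}.$$
The last ratio is nondecreasing in $\mu_j$, because $u+1\le y_j$. At $\mu_j=b$ we have $u=u_0$, and the ratio equals $\phi(u_0+1)\exp\{(b-2)(c+b/2)\}$. Using $c\ge t$ and (2), we obtain
$$q\pi\ge16D\ell/\alpha. \tag{S7}$$
In particular, $q\ge4\ell>2\Gamma$.

*Step 3: a second event with no error.* If $|Z_i|\le c$ for all $i\in B\cup\{j\}$, then $Y_B\le c$ and the event defining $q$ does not occur. Hence
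$$p_{B\cup\{j\}}(c)\ge\alpha-\Gamma+q\ge\alpha+q/2. \tag{S8}$$
Put $h=q/(2D)\le1$ and $x=c+h$. Define
$$Q'=\{-Z_j\in[u,u+1],\ Y_i\le x\text{ for all }i\}\setminus Q .$$

Consider an outcome in $Q'\setminus\mathcal F_x$, and let $I=(B\cup\{j\})\setminus R_x$. By (G1), (S3), and (S8),
$$p_I(x)\ge p_I(c)-Dh\ge\alpha-\kappa(R_x).$$
Lemma S2 gives $c(I)\ge x-w_x$. The choice of $u$ ensures that $0\le X_j\le c-1\le x-w_x$. As in Step 1, every other member of $I$ and every wrong index has $|X_i|\le x-w_x$. By Lemma S1, $E(0)$ does not occur.

*Step 4: the second event pays for the loss.* Since $u_0\le y_j$, (G3) and (S5) give
$$(1-\alpha/4)F(u_0)\le\mathbb P(Q)\le1-\alpha+\ell\le1-3\alpha/4.$$
Therefore $F(v)\le1-\alpha/2$ for $|v|\ge u$.

Fix $v\in[-u-1,-u]$, and let
$$H_v(z)=\mathbb P(Y_i\le c+z\text{ for all }i\ne j\mid Z_j=v),$$
so that $H_v(0)=F(v)$. The conditional variances are at most one, so (S2) applies with $P=1$. If $H_v(h)\le1-\alpha/4$, then $H_v'\ge\alpha F(v)/4$ on $[0,h]$. Otherwise, $H_v(h)-H_v(0)\ge\alpha/4$. In both cases,
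$$H_v(h)-H_v(0)\ge\alpha hF(v)/4.$$
For these values of $v$, the constraint $Y_j\le c$ holds and $\phi(v)F(v)\ge\pi$. Integrating over $v$ and using (S7),
$$\mathbb P(Q')\ge\frac{\alpha h\pi}4=\frac{\alpha q\pi}{8D}\ge2\ell .$$
The events $Q$ and $Q'$ are disjoint. By (S5) and Lemma S4,
$$1-\mathbb P\{E(t_0)\}\ge\mathbb P(Q)+\mathbb P(Q')-\mathbb P(\mathcal F_c)-\mathbb P(\mathcal F_x)\ge1-\alpha+\Gamma/2+\ell\ge1-\alpha.\qquad∎$$

*Proof of Corollary 3.2.* Choose $\vartheta'\in(1/3,\vartheta)$ and $\beta\in(0,1)$ such that
$$\vartheta'(2\beta+\beta^2)>1,\qquad\eta<2\vartheta'(1-\beta)^2 .$$
This is possible by continuity. At $\vartheta'=\vartheta$ and $\beta=\sqrt{1+1/\vartheta}-1<1$, the first relation is an equality and the second is the assumed bound on $\eta$.

Take $t=\sqrt{2\vartheta'\log m}$ and $b=\beta t$. The left side of (1) is $m^{-\vartheta'(1-\beta)^2+o(1)}$, while $\sigma\ge m^{-\eta/2}$. The right side of (2) is $m^{\vartheta'(2\beta+\beta^2)+o(1)}$, while $s\le m$. Both conditions therefore hold for large $m$, uniformly in $\mu$ and $\Sigma$. This proves (a). Under the condition in (b), $c(B)\ge\bar\Phi^{-1}(\alpha m^{-\vartheta}/2)\ge t$ for large $m$, which proves (b). ∎

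### S1.5 Proofs of Theorem 3.3 and Corollary 3.4

Let $Z'$ be an independent copy of $Z$. The following lemma splits one large exceedance between the two copies. Its proof uses the rotation of a Gaussian pair, as in the Maurey–Pisier argument (Pisier, 1986).

**Lemma S5.** *For any index set $J$ and any $a_j,y_j\ge0$,*
$$\mathbb P(\exists j\in J:\ Z_j\ge a_j,\ Z'_j\ge y_j)\ge\tfrac18\,\mathbb P(\exists j\in J:\ Z_j\ge a_j+y_j).$$

*Proof.* One of the classes $\{j:a_j\ge y_j\}$ and $\{j:a_j<y_j\}$ accounts for at least half of the probability on the right. Exchanging $Z$ and $Z'$ if necessary, it suffices to prove the inequality with constant $1/4$ when all $a_j\ge y_j$.

Rotate all the planar points $(Z_j,Z_j')$ by one independent uniform angle. This preserves their joint law. Condition on the points before the rotation, and let $\varrho_j$ be their radii. Only indices with $\varrho_j\ge a_j+y_j$ contribute to the right side. For these, put $\omega_j=\arccos(a_j/\varrho_j)$.

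If the first coordinate of rotated point $j$ is at least $a_j+y_j$, then its angle lies in $[-\omega_j,\omega_j]$. If its angle lies in $[\omega_j/2,\omega_j]$, then its first coordinate is at least $a_j$ and its second is at least
$$\varrho_j\sin(\omega_j/2)=\{\varrho_j(\varrho_j-a_j)/2\}^{1/2}\ge y_j .$$

The longer arc is obtained by extending the shorter arc backwards by three times its length. Under such extensions, each component of a finite union of arcs grows by at most three times its own length. So the set of rotations producing the right-hand event has at most four times the measure of the set producing the left-hand event. Averaging completes the proof. ∎

*Proof of Theorem 3.3.* By enlarging $C$, we may assume that $\delta$ is small and $t$ is large. Put $\epsilon=\delta/\log2m$ and $t'=(1-\epsilon)t\ge0.9t$. Define
$$T=\max_i(|\tilde Z_i|-\mu_i),\qquad I=\{i:\mu_i+\tilde Z_i\le t'\}.$$
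On the event in (A2), every wrong index and every member of $I$ has $|X_i|\le\max\{t,T/(1-\epsilon)\}$. By Lemma S1, on that event,
$$E(t)\quad\Longrightarrow\quad T>\max\{t',\ (1-\epsilon)\hat c(I)\}. \tag{S9}$$
On the same event,
$$p_I\{(1-\epsilon)\hat c(I)\}\le\alpha':=\alpha+C_2\delta. \tag{S10}$$
If $\hat c(I)\le2\bar\Phi^{-1}\{\alpha/(2m)\}$, this follows from (G1). Otherwise, it follows from the Bonferroni inequality.

Let $\zeta=4e^{-t'^2/32}+\delta^{1/2}$. We may assume that $\alpha'+2\zeta\le(1+\alpha)/2$. Put $T_0=\max_i(|Z_i|-\mu_i)$. If $\mathbb P(T_0>t')\le\alpha'+2\zeta$, then the bound follows from (S9) and (A1). Otherwise, choose $x>t'$ with $\mathbb P(T_0>x)=\alpha'+2\zeta$. By (A1), (A2), (S9), and (S10),
$$\mathbb P\{E(t)\}\le\alpha'+2\zeta+2\delta+\mathbb P\{p_I(x)\le\alpha'\}. \tag{S11}$$
To bound the last term, put $b=7t'/12$, $B=\{i:\mu_i\le b\}$, and $J=B^c$.

*Case 1:* $\mathbb P\{\max_{j\in J}(|Z_j|-\mu_j)>x\}\le\zeta$. Then $p_B(x)\ge\alpha'+\zeta$. Apply (S3) with $x$ in place of $c$ and $R=B\setminus I$. The weights $\kappa_i$ sum to at most one, so
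$$\mathbb E\{p_B(x)-p_{B\cap I}(x)\}\le\max_{i\in B}\mathbb P(i\notin I)\le\bar\Phi(5t'/12)+\delta\le\zeta^2 .$$
By Markov's inequality, the last term of (S11) is at most $\zeta$.

*Case 2:* $\mathbb P\{\max_{j\in J}(|Z_j|-\mu_j)>x\}>\zeta$. By symmetry,
$$\mathbb P\Big\{\max_{j\in J}(Z_j-\mu_j)>x\Big\}>\zeta/2\ge\bar\Phi(t'/4).$$
By (G2), this maximum exceeds $x-t'/4$ with probability at least $1/2$. Put $a_j=\mu_j-b$ and $y=x+t'/3$, so that $a_j+y=\mu_j+x-t'/4$. Define
$$V=\max_{j\in J}\min(-Z_j-a_j,\ Z_j'-y).$$
Lemma S5 gives $\mathbb P(V\ge0)\ge1/16>\bar\Phi(2)$. Since $V$ is a 1-Lipschitz function of the two underlying standard normal vectors, (G2) gives
$$\mathbb P(V\le-t'/3)\le\bar\Phi(t'/3-2).$$
If $V>-t'/3$, then some $j$ has both $\mu_j+Z_j\le t'$ and $|Z_j'|>x$.

Take $Z'$ independent of $\tilde Z$. Given $Z'$, the event that $\mu_j+\tilde Z_j>t'$ for all $j$ with $|Z'_j|>x$ is a rectangle for $\tilde Z$. Thus (A1) gives
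$$\mathbb E\{1-p_I(x)\}\le\bar\Phi(t'/3-2)+\delta .$$
Since $1-\alpha'\ge(1-\alpha)/2$, Markov's inequality bounds the last term of (S11) by $C_3\zeta$.

The first claim now follows from $t'^2/32\ge t^2/40$. For the second claim, consider the first step at which a wrong index is rejected. All of $I_0$ is still present at that step, so the critical value is at least $\hat c(I_0)$. ∎

*Proof of Corollary 3.4.* Take $\tilde Z_i=\sqrt n(\bar W_i-\theta_i)/\tau_i$ and $r_i=\hat\tau_i/\tau_i$. We use two results of Chernozhukov et al. (2022).

Their Theorem 2.1 concerns normalized sums of independent centered vectors with uniformly sub-exponential coordinates and average variances bounded below. It bounds the error of the Gaussian approximation over rectangles by a constant times $\{\log^5(mn)/n\}^{1/4}$. This gives (A1).

Their Proposition 2.1 concerns two centered normal vectors whose correlation matrices differ entrywise by at most $\Delta$. It bounds the difference of their rectangle probabilities by a constant times $(\Delta\log^22m)^{1/2}$.

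We may assume that $\log^5(mn)/n$ is small. Let $\hat\Sigma$ be the conditional correlation matrix of $Z^*$. By Bernstein's inequality and a union bound, with probability at least $1-1/n$, both $\max_i|r_i-1|$ and $\max_{i,j}|\hat\Sigma_{ij}-\Sigma_{ij}|$ are at most a constant times $\{\log(mn)/n\}^{1/2}$. Hence (A2) also holds with $\delta$ equal to a constant times $\{\log^5(mn)/n\}^{1/4}$. Theorem 3.3 gives the stated bound.

Finally, suppose that $m_{\rm eff}(I_0)\to\infty$, so that $c(I_0)\to\infty$. By (G2), $p_{I_0}(t)\to1$ for each fixed $t$. By (A2), $\mathbb P\{\hat c(I_0)<t\}\to0$. Apply the second claim of Theorem 3.3, and let first $n$ and then $t$ tend to infinity. ∎
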